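\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introdefinition}[introtheorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cU}{\mathcal U}
\newcommand{\oB}{\overline{\mathcal B}}
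\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\N}{\mathbb N}
\newcommand{\op}{\mathrm{op}}\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cts}{\mathrm{cts}}\newcommand{\spl}{\mathrm{split}}
\newcommand{\hrt}{\heartsuit}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\St}{St}\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\Ch}{Ch}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Cau}{Cau}\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\map}{map}\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator*{\colim}{colim}

\title[Unbounded Heart Structures]{Unbounded Heart Structures:\\
Completion and Reconstruction without Orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nikolaus and P\"utzst\"uck construct the completion of a (weak) weight
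structure and recover complete weight structures from their additive hearts.
We remove the orthogonality hypothesis from both results. Every stable
category with a class of connective objects, and more generally with a good
metric, has a universal completion, given by Cauchy sequences modulo null
sequences.

We then classify complete heart structures. They correspond to idempotent
complete exact $\infty$-categories in which resolutions and coresolutions
converge, a condition that is automatic for ordinary and for split exact
categories. In particular, the unbounded derived category of any idempotent
complete ordinary exact category is the unique complete heart category with
that heart, and it has a universal property. The reconstruction by weight and
$t$-completion extends in the same way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A chain complex is filtered by its naive truncations, and a spectrum by its
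skeleta. Weight structures, due to Bondarko \cite{Bon} and Pauksztello
\cite{Pau}, axiomatize filtrations of this kind. Nikolaus and P\"utzst\"uck
\cite{NP} have shown how to control them when they are infinite. A stable
category $\cC$ with a class $\cC_{\ge0}$ of connective objects is
\emph{left complete} if $\bigcap_n\cC_{\ge n}=0$ and if every sequence whose
successive cofibers grow in connectivity has a colimit, which is connective
when the terms are. Their main results are that every weak weight structure
has a left completion \cite[Theorem 4.9]{NP}, and that under completeness
hypotheses a category with a weight structure is determined by the heart
\cite[Theorems 5.4 and 9.9]{NP}.

These results rest on orthogonality. The completion is assembled from objects
that have no nonzero maps to sufficiently connective objects, and the
reconstruction requires all extensions in the heart to split. In algebraic
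terms, one needs enough objects of finite projective dimension for the first
and enough projectives for the second. Thus one is led to ask:
\begin{quote}
\emph{Can one complete a stable category, and rebuild it from a heart, with no
orthogonality at all?}
\end{quote}
We answer both parts. For the first, no hypothesis is needed. Call a sequence
\emph{Cauchy} if the connectivity of its successive cofibers tends to infinity,
and \emph{null} if the connectivity of its terms does.

\begin{introtheorem}[Theorem \ref{thm:completion}]\label{A}
Let $\cC$ be a stable category and $\cC_{\ge0}$ a full subcategory closed under
finite colimits, extensions and retracts.
\begin{enumerate}
\item There is a universal connectivity preserving exact functor
$\eta\colon\cC\to\cC^\uparrow$ to a left complete category. It is an
equivalence exactly if $\cC$ is left complete.
\item $\cC^\uparrow$ is the Verdier quotient of the category of $\Ind$-objects
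given by Cauchy sequences by those given by null sequences.
\item $\eta$ is fully faithful exactly if every null sequence has colimit $0$
in $\cC$.
\end{enumerate}
The same holds for any good metric in place of $(\cC_{\ge n})_{n\ge0}$.
\end{introtheorem}

The last sentence covers the right $t$-completion of \cite[Theorem 7.13]{NP} as
well. It also follows that the colimit completion of prestable categories, a
partially defined left adjoint in \cite[Proposition 8.17]{NP}, is defined
everywhere.

Good metrics and their Cauchy sequences are due to Neeman \cite{Nee20}; see
also Krause \cite{Kra}. Completions formed inside $\Ind(\cC)$ are used by
Canonaco--Neeman--Stellari \cite{CNS}, as they are in \cite{NP}. We need a
quotient in addition, and our model for it is Lurie's treatment of separated
quotients and almost compact objects \cite[Sections C.3.6 and C.6]{SAG}. When
$\cC_{\ge0}$ has finite limits, the hypercompletion of Stefanich \cite{Ste} is
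a closely related universal construction. Finite limits amount to a
$t$-structure, which we do not assume.

For the second part we use Saunier's \emph{heart structures} \cite{Sau}, which
keep the decompositions of a weight structure and drop the orthogonality. The
heart $\cC^\hrt=\cC_{\ge0}\cap\cC_{\le0}$ is then an exact category.
Saunier--Winges \cite{SW} identify \emph{bounded} heart structures with weakly
idempotent complete exact categories. In the complete case an obstruction
appears.

\begin{introdefinition}[Definition \ref{def:convergent}]
An exact category $\cE$ is \emph{left convergent} if for every sequence of
conflations $z_{k+1}\to e_k\to z_k$, $k\ge0$, and every $y\in\cE$, both $\lim$
and $\lim^1$ vanish on the tower of boundary maps
\[
\cdots\to\pi_2\map(z_2,y)\to\pi_1\map(z_1,y)\to\pi_0\map(z_0,y).
\]
It is \emph{convergent} if $\cE$ and $\cE^\op$ are left convergent.
\end{introdefinition}

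Ordinary exact categories are convergent, and so are additive
$\infty$-categories with the split exact structure. Our main theorem says that
there is no further obstruction.

\begin{introtheorem}[Theorem \ref{thm:main}]\label{C}
Passing to the heart gives equivalences
\begin{align*}
\{\text{left complete, bounded below heart categories}\}
&\simeq\{\text{idempotent complete, left convergent }\cE\},\\
\{\text{left and right complete heart categories}\}
&\simeq\{\text{idempotent complete, convergent }\cE\}.
\end{align*}
If $\cC$ is any heart category and $\cD$ is complete, then heart exact functors
$\cC\to\cD$ are the same as exact functors $\cC^\hrt\to\cD^\hrt$.
\end{introtheorem}

We write $\cK(\cE)$ for the complete heart category with heart $\cE$. For split
exact categories it is the category $\cK(\cE)$ of \cite{NP}.

\subsection*{Examples and Applications}

The weak weight structures of \cite{NP} are completed there, but reconstructed
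from a heart only in defect $\ell=0$. By Theorem \ref{C}, a complete weakly
$\ell$-weighted category with $\ell<\infty$ is $\cK(\cC_{[0,\ell]})$. The
following result describes $\cK(\cE)$ in general.

\begin{introtheorem}[Theorem \ref{thm:verdier}, Corollary \ref{cor:derived}]
Every complete heart category is a Verdier quotient of the complete weight
category on the additive category underlying its heart. If $\cE$ is an
idempotent complete ordinary exact category, then $\cK(\cE)$ is its unbounded
derived category $\cD(\cE)$. Hence, for every complete heart category $\cD$,
\[
\Fun^\hrt(\cD(\cE),\cD)\simeq\Fun^\ex(\cE,\cD^\hrt).
\]
\end{introtheorem}

Universal properties of the bounded derived category go back to Keller
\cite{Kel} and Bunke--Cisinski--Kasprowski--Winges \cite{BCKW}. For the
connective half of the derived category of an abelian category one is given in
\cite{Ste}. The statement above concerns complexes unbounded in both directions
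and assumes neither projectives, injectives nor infinite sums.

One feature of weight structures is lost. Their left and right completions
commute \cite[Proposition 4.16]{NP}, and for heart structures this is false
(Example \ref{ex:noncommute}). Nevertheless every heart category has a
universal two-sided completion (Corollary \ref{cor:reflection}).

\subsection*{Combining heart and $t$-completion}

Completing on the right in the manner of $t$-structures gives a second category
$\hK(\cE)$. It satisfies the following extension of \cite[Theorem 9.9]{NP},
which is the case of split exact $\cE$.

\begin{introtheorem}[Theorem \ref{thm:mixed}]\label{E}
A pair $(\cC,\cC_{\ge0})$ is equivalent to $\hK(\cE)$ if and only if it is a
right complete weak $t$-structure and $\cC_{>-\infty}$ has a left complete
heart structure with connectives $\cC_{\ge0}$ and heart $\cE$.
\end{introtheorem}

For instance $\cD(\cA)\simeq\hK(\cA)$ for every Grothendieck abelian category
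$\cA$, whereas the reconstruction in \cite[Proposition 9.13]{NP} requires
enough projectives.

\subsection*{Outline of the Sections}

Section \ref{sec:metric} sets up metrics and Section \ref{sec:completion} proves
Theorem \ref{A}. Section \ref{sec:heart} discusses heart structures and
convergence, in preparation for the proof of Theorem \ref{C} in Section
\ref{sec:main}. Derived categories are treated in Section \ref{sec:derived} and
Theorem \ref{E} in Section \ref{sec:mixed}.

\subsection*{Notational Conventions}

\begin{itemize}
\item Categories are $\infty$-categories, and ``ordinary'' refers to
$1$-categories. They are small with respect to a suitable universe, in which we
also form $\Ind$-categories.
\item Indexing is homological. We write $\map$ for mapping anima, $\hom$ for
mapping spectra, and $Y/X$ for the cofiber of a map $X\to Y$.
\item Exact categories are those of Barwick \cite{Bar}. Their exact sequences
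are called conflations, and their exact projections deflations.
\item $\cU^\perp$ consists of the objects receiving only nullhomotopic maps
from objects of $\cU$.
\end{itemize}

\section{Metrics and completeness}\label{sec:metric}

The completeness conditions of \cite{NP} depend only on which objects are
regarded as small. We therefore phrase them for Neeman's good metrics
\cite{Nee20}, which we take to be closed under retracts.

\begin{definition}
A \emph{metric} on a stable category $\cC$ is a sequence of full subcategories
$\cB_n=\cB_n(\cC)$, $n\ge0$, the \emph{balls}, which contain $0$, are closed
under extensions and retracts, and satisfy
$\Sigma^i\cB_{n+1}\subseteq\cB_n$ for $i\in\{-1,0,1\}$.
\begin{enumerate}
\item A sequence $X_\bullet\colon\N\to\cC$ is \emph{null} if each ball contains
almost all $X_k$. It is \emph{Cauchy} if each ball contains almost all
$X_{k+1}/X_k$. Null sequences are Cauchy.
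\item $\cC$ is \emph{complete} if $\bigcap_n\cB_n=0$, Cauchy sequences have
colimits, and each $\cB_n$ contains the colimits of the Cauchy sequences in
$\cB_n$.
\item An exact functor $F\colon\cC\to\cD$ is \emph{continuous} if for every $n$
there is an $m$ with $F(\cB_m)\subseteq\cB_n$. These form a full subcategory
$\Fun^\cts(\cC,\cD)$ of $\Fun(\cC,\cD)$.
\item A full stable subcategory $\cU\subseteq\cC$, with the balls
$\cU\cap\cB_n$, is \emph{metrically dense} if for all $X\in\cC$ and $n\ge0$
there is a map $u\to X$ with $u\in\cU$ and $X/u\in\cB_n$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:metrics}
A \emph{connectivity structure} is a full subcategory $\cC_{\ge0}$ closed under
finite colimits, extensions and retracts. It gives the metric
$\cB_n=\cC_{\ge n}\coloneqq\Sigma^n\cC_{\ge0}$. Completeness for this metric is
left completeness as in the introduction, called colimit completeness in
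\cite[Definition 2.17]{NP}. Similarly, the coconnective objects of a weak
$t$-structure give the metric $\cB_n=\cC_{t\le-n}$, for which completeness is
right $t$-completeness.
\end{example}

\begin{remark}\label{rem:retracts}
We will often use that \emph{the connective part of a left complete category is
idempotent complete} \cite[Corollary 2.31]{NP}. This holds even if closure under
retracts is omitted from the definition. So that requirement costs nothing:
replacing $\cC_{\ge0}$ by its retract closure does not change the connectivity
preserving functors to left complete categories.
\end{remark}

The next lemma is the metric form of \cite[Lemma 2.21]{NP}.

\begin{lemma}\label{lem:cones}
In a complete category, null sequences have colimit $0$, and a cone
$X_\bullet\to X$ on a Cauchy sequence is a colimit cone exactly if $X/X_\bullet$
is null. In particular, continuous functors between complete categories preserve
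colimits of Cauchy sequences.
\end{lemma}
\begin{proof}
The colimit of a null sequence lies in every ball, so it vanishes. If
$X/X_\bullet$ is null, then $X/\colim_kX_k=\colim_kX/X_k=0$. Conversely, let
$X=\colim_kX_k$ and fix $n$. For large $k$ the Cauchy sequence
$(X_j/X_k)_{j\ge k}$ lies in $\cB_n$, and hence so does its colimit $X/X_k$.
\end{proof}

\section{Completion of stable categories}\label{sec:completion}

We first state the completion theorem and draw some consequences. Its proof
occupies subsection \ref{subsec:proof}.

\subsection{The completion and consequences}

Let $\Null(\cC)\subseteq\Cau(\cC)\subseteq\Ind(\cC)$ be the full subcategories
on the colimits, formed in $\Ind(\cC)$, of null and of Cauchy sequences in $\cC$.

\begin{theorem}\label{thm:completion}
For every stable category $\cC$ with a metric there are a complete category
$\hC$ and an exact functor $\eta\colon\cC\to\hC$ with the following properties.
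\begin{enumerate}
\item $\eta^{-1}\cB_n(\hC)=\cB_n(\cC)$. Every object of $\hC$ is the colimit of
$\eta c_\bullet$ for a Cauchy sequence $c_\bullet$ in $\cC$. For an object of
$\cB_n(\hC)$ one can take $c_\bullet$ in $\cB_n(\cC)$.
\item $\eta$ is fully faithful exactly if every null sequence has colimit $0$ in
$\cC$. It is an equivalence exactly if $\cC$ is complete.
\item For every complete $\cD$, restriction is an equivalence
\[
\eta^*\colon\Fun^\cts(\hC,\cD)\xrightarrow{\ \simeq\ }\Fun^\cts(\cC,\cD)
\]
whose inverse is left Kan extension. If $F$ sends $\cB_m$ into $\cB_n$, then so
does its extension.
\item If $\cU\subseteq\cC$ is metrically dense, then $\widehat\cU\to\hC$ is an
equivalence that identifies the balls.
\item $\Cau(\cC)$ is stable, and $\hC\simeq\Cau(\cC)/\Null(\cC)$.
\end{enumerate}
\end{theorem}

For a connectivity structure we write $\cC^\uparrow$ for $\hC$. The construction
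will show that $\cB_n(\hC)=\Sigma^n\cB_0(\hC)$ in this case, so that
$\cC^\uparrow$ again carries a connectivity structure. By (1) it is bounded below
if $\cC$ is, since each object is an extension of a connective object by one
from $\cC$.

\begin{remark}
Let $\cC$ be weakly weighted. The weight bounded above objects are metrically
dense both in $\cC$ and in the left completion of \cite[Theorem 4.9]{NP}, with
the same induced metric. By (2) and (4), that completion is our $\cC^\uparrow$.
The same argument, with the bounded below objects, applies to the right
$t$-completion of \cite[Theorem 7.13]{NP}.
\end{remark}

\begin{corollary}
The inclusion of colimit complete prestable categories into all prestable
categories and right exact functors has a left adjoint, namely
$\cP\mapsto(\SW(\cP)^\uparrow)_{\ge0}$.
\end{corollary}
\begin{proof}
Spanier--Whitehead stabilization identifies prestable categories with bounded
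below connectivity structures, and right exact functors with connectivity
preserving exact functors \cite[Lemma 2.6]{NP}. It preserves and reflects
completeness \cite[Corollary 8.7]{NP}. Now apply Theorem \ref{thm:completion}(3).
\end{proof}

\begin{example}
Connective spectra with finitely many nonzero homotopy groups, all finitely
generated, form a prestable category in which no nonzero object has bounded
weight \cite[Example 8.12]{NP}. The completion of loc.\ cit.\ does not apply to
it. It embeds fully faithfully in ours by (2), since all its objects are
truncated.
\end{example}

\begin{example}
The criterion in (2) is stronger than $\bigcap_n\cB_n=0$. Let $k$ be a field,
$|u|=-2$, $|w|=2$ and $t=uw$. Let $R=k[u,w]\otimes_{k[t]}k[t]_{(t)}$ with zero
differential, and give $\cC=\Perf(R)$ the connectivity structure generated by
$R$. If $M\in\bigcap_n\cC_{\ge n}$, then $M\otimes_Rk=0$, so $M=0$ by the graded
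Nakayama lemma. Multiplication by $u$ gives a null sequence $(\Sigma^{2n}R)_n$,
and
\[
{\lim_n}^1\,\pi_0\hom(\Sigma^{2n}R,R)\cong k[[t]]/k[t]_{(t)}\ne0.
\]
Thus $\eta$ is not fully faithful.
\end{example}

\subsection{The proof of Theorem \ref{thm:completion}}\label{subsec:proof}

In this subsection lower case letters denote objects of the small category under
consideration. Let $\oB_n\subseteq\Ind(\cC)$ consist of those $X$ for which every
map $c\to X$ factors through an object of $\cB_n$, and put
$\cN=\bigcap_n\oB_n$.

\begin{lemma}\label{lem:balls}\leavevmode
\begin{enumerate}
\item The $\oB_n$ form a metric on $\Ind(\cC)$, and $\oB_n\cap\cC=\cB_n$.
\item A filtered colimit $\colim_iX_i$ lies in $\oB_n$ if every index $i$ maps to
an index $j$ with $X_j\in\oB_n$.
\item $\cN$ is the localizing subcategory generated by $\Null(\cC)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (2) follows from the compactness of objects of $\cC$. In (1), only closure
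under extensions needs an argument. Let $X'\to X\to X''$ be a cofiber sequence
with outer terms in $\oB_n$, and let $c\to X$ be a map. Factor $c\to X''$ through
$b''\in\cB_n$ and put $c'=\fib(c\to b'')$. Factor the induced map $c'\to X'$
through $b'\in\cB_n$. Then $c\to X$ factors through $c\amalg_{c'}b'$, which is an
extension of $b''$ by $b'$.

By (1) and (2), $\cN$ is localizing and contains $\Null(\cC)$. For $Z\in\cN$, any
map $c\to Z$ factors successively as $c\to b_0\to b_1\to\cdots\to Z$ with
$b_k\in\cB_k$. So it factors through an object of $\Null(\cC)$. Let $L$ be the
Bousfield localization of $\Ind(\cC)$ whose kernel is generated by the set
$\Null(\cC)$. If $Z\in\cN$, then $LZ$ lies in $\cN$ and is local. Hence all maps
$c\to LZ$ vanish, and $LZ=0$.
\end{proof}

We keep the notation $L$. An object $Y$ is local exactly if
$\lim_k\hom(b_k,Y)=0$ for all null sequences $b_\bullet$. Since the fiber of
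$X\to LX$ lies in $\cN$, we have
\begin{equation}\label{eq:L}
X\in\oB_n\iff LX\in\oB_n.
\end{equation}
Call $X\in\Ind(\cC)$ \emph{approximable} if for every $n$ there is a map $c\to X$
with $X/c\in\oB_n$.

\begin{lemma}\label{lem:approx}\leavevmode
\begin{enumerate}
\item If $X$ is approximable and $n\ge0$, then every map $c\to X$ factors as
$c\to c'\to X$ with $X/c'\in\oB_n$.
\item The approximable objects form a stable subcategory that contains $\cC$ and
$\cN$ and is closed under colimits of Cauchy sequences.
\item If $X$ is approximable, there is a Cauchy sequence $c_\bullet$ over $X$
with $X/\colim_kc_k\in\cN$. If $X\in\oB_n$, it can be chosen in $\cB_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose $c''\to X$ with $Q=X/c''\in\oB_{n+1}$, and factor $c\to Q$ through
some $b\in\cB_{n+1}$. The pullback $c'=X\times_Qb$ is an extension of $b$ by
$c''$, so it lies in $\cC$. It receives a map from $c$ over $X$, and
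$X/c'\simeq Q/b\in\oB_n$.

For (2), closure under shifts is clear, and so are the two inclusions. Let
$X\to Y$ be a map of approximable objects. Choose $c\to X$ with
$X/c\in\oB_{n+1}$, and use (1) to factor $c\to Y$ through $d\to Y$ with
$Y/d\in\oB_n$. The cofiber of $d/c\to Y/X$ is the cofiber of $X/c\to Y/d$, which
lies in $\oB_n$. Finally, if $X$ is the colimit of a Cauchy sequence of
approximable objects $X_k$, then $X/X_k\in\oB_n$ for large $k$ by Lemma
\ref{lem:balls}. Composing with an approximation of $X_k$ gives one of $X$.

For (3), use (1) to construct $c_0\to c_1\to\cdots$ over $X$ with
$X/c_k\in\oB_k$. Then $c_{k+1}/c_k=\fib(X/c_k\to X/c_{k+1})$ lies in $\cB_k$, and
$\colim_kX/c_k$ lies in $\cN$. If $X\in\oB_n$, then $c_k\in\cB_n$ for $k>n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:completion}]
Define
\[
\hC=\{X\in\Ind(\cC)\mid X\text{ is local and approximable}\},\qquad
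\cB_n(\hC)=\hC\cap\oB_n,\qquad\eta=L|_\cC.
\]
By Lemma \ref{lem:approx}(2), $\hC$ is stable and $L$ preserves approximability.
A Cauchy sequence $X_\bullet$ in $\hC$ therefore has the colimit $L(\colim_kX_k)$
in $\hC$. By \eqref{eq:L} this lies in $\oB_n$ if all $X_k$ do. A local object of
$\cN$ is zero. So $\hC$ is complete.

(1) This follows from \eqref{eq:L} and Lemma \ref{lem:approx}(3).

(2) Since $\hom(\eta c,\eta c')=\hom(c,Lc')$, the functor $\eta$ is fully faithful
exactly if all objects of $\cC$ are local. This means that null sequences have
colimit $0$ in $\cC$. If $\cC$ is complete, then Lemma \ref{lem:cones} shows that
$\eta$ is fully faithful and preserves colimits of Cauchy sequences. So it is an
equivalence by (1). The converse also follows from (1).

(3) Let $F\colon\cC\to\cD$ be continuous and put $F_!=\Ind(F)$, so that
$F_!X=\colim_{c\to X}Fc$. If $F(\cB_m)\subseteq\cB_n$, then
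$F_!(\oB_m)\subseteq\oB_n$ by Lemma \ref{lem:balls}(2). Hence $F_!$ preserves
$\cN$ and approximable objects. Thus
\[
LF_!\colon\hC\to\widehat\cD\simeq\cD
\]
is an extension of $F$ with the asserted effect on balls, and $\eta^*$ is
essentially surjective.

For full faithfulness it suffices to show that every continuous
$G\colon\hC\to\cD$ is pointwise left Kan extended along $\eta$. Let $X\in\hC$.
Since $X$ is local, the category of maps $\eta c\to X$ is the filtered category
$\cC_{/X}$. In $\Ind(\cD)$ there is a cofiber sequence
\[
\colim_{c\to X}G\eta c\longrightarrow GX\longrightarrow\colim_{c\to X}G(X/\eta c).
\]
By continuity of $G$ and Lemmas \ref{lem:approx}(1) and \ref{lem:balls}(2), the
last term lies in the subcategory $\cN$ of $\Ind(\cD)$. Objects of $\cD$ are
local, so $GX$ is the colimit in $\cD$ of the $G\eta c$, as required.

(4) The inclusion induces a fully faithful $i_!\colon\Ind(\cU)\to\Ind(\cC)$ with
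a colimit preserving right adjoint $i^*$. We first observe:
\begin{itemize}
\item[$(*)$] Every map $u\to c$ with $u\in\cU$ and $c\in\cC$ factors through some
$u'\in\cU$ with $c/u'\in\cB_n$.
\end{itemize}
Indeed, choose $u''\to c/u$ with cofiber in $\cB_n$ and take
$u'=c\times_{c/u}u''$.

If $c\in\cB_n$ and we apply $(*)$ for $n+1$, then $u'\in\cB_n$. It follows that
$i^*$ preserves each $\oB_n$, as does $i_!$. In particular both descend to the
quotients by $\cN$. The cofiber of the counit at $c\in\cC$ is
$\colim_{u\to c}c/u$, which lies in $\cN$ by $(*)$ and Lemma \ref{lem:balls}(2).
Since $\cN$ is localizing, the same holds at every object of $\Ind(\cC)$. So the
descended functors are inverse equivalences. They preserve the balls, and they
preserve approximability, because by density an approximable object of
$\Ind(\cC)$ can be approximated by objects of $\cU$.

(5) By compactness, a map $\colim c_\bullet\to\colim d_\bullet$ lifts to a map
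from $c_\bullet$ to a subsequence of $d_\bullet$. The levelwise cofiber of a map
of Cauchy sequences is Cauchy. Hence $\Cau(\cC)$ is stable. If $c_\bullet$ is
Cauchy with colimit $X$, then $X/c_\bullet$ is null in $\Ind(\cC)$, and so
$\Cau(\cC)\cap\cN=\Null(\cC)$.

Every map $X=\colim c_\bullet\to Z$ with $Z\in\cN$ factors through $\Null(\cC)$.
To see this, factor $c_0\to Z$ through $b_0\in\cB_0$, and inductively
$b_k\amalg_{c_k}c_{k+1}\to Z$ through $b_{k+1}\in\cB_{k+1}$. Consequently every
map $X'\to X$ with cofiber in $\cN$ is refined by one with cofiber in
$\Null(\cC)$. By the calculus of fractions,
$\Cau(\cC)/\Null(\cC)\to\Ind(\cC)/\cN$ is fully faithful. Its image is $\hC$ by
Lemma \ref{lem:approx}.
\end{proof}

\section{Heart structures and convergence}\label{sec:heart}

In this section we recall heart structures, complete them on one side, and
determine when doing so preserves the heart.

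\begin{definition}[{\cite{Sau,SW}}]
A \emph{heart category} is a stable category $\cC$ with full subcategories
$\cC_{\ge0}$ and $\cC_{\le0}$ such that:
\begin{enumerate}
\item $\cC_{\ge0}$ is closed under finite colimits, $\cC_{\le0}$ under finite
limits, and both under extensions and retracts.
\item Every $X$ has a \emph{decomposition}, that is, a cofiber sequence
$X_{\le0}\to X\to X_{\ge1}$ with $X_{\le0}\in\cC_{\le0}$ and
$X_{\ge1}\in\Sigma\cC_{\ge0}$.
\end{enumerate}
The \emph{heart} $\cC^\hrt=\cC_{\ge0}\cap\cC_{\le0}$ is an exact category whose
conflations are the cofiber sequences in $\cC$ with all terms in $\cC^\hrt$. An
exact functor is \emph{heart exact} if it preserves both subcategories, and these
functors form a category $\Fun^\hrt(\cC,\cD)$.

We call $\cC$ \emph{left complete} if $(\cC,\cC_{\ge0})$ is, \emph{right
complete} if the opposite heart category is left complete, and \emph{complete} if
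both hold.
\end{definition}

Closure under retracts is not required in \cite{Sau,SW}. It is automatic for
bounded heart structures \cite[Lemma 2.6(2)]{NP}, and for complete ones by Remark
\ref{rem:retracts}. We write $\cC_{[a,b]}=\cC_{\ge a}\cap\cC_{\le b}$,
$\cC_{>-\infty}=\bigcup_n\cC_{\ge n}$, $\cC_{<\infty}=\bigcup_n\cC_{\le n}$ and
$\cC^b=\cC_{>-\infty}\cap\cC_{<\infty}$.

\begin{example}\label{ex:weak}
A weight structure is a heart structure whose heart is split exact. If $\cC$ is
weakly $\ell$-weighted in the sense of \cite[Definition 3.1]{NP} with
$\ell<\infty$, then $(\cC_{\ge0},\cC_{\le\ell})$ is a heart structure with heart
$\cC_{[0,\ell]}$. For $\ell=\infty$ the pair $(\cC_{\ge0},\cC_{<\infty})$ is one.
\end{example}

\begin{lemma}\label{lem:heart}
Let $\cC$ be a heart category.
\begin{enumerate}
\item Let $X_{\le n}\to X\to X_{\ge n+1}$ be a shifted decomposition. If
$X\in\cC_{\ge a}$ and $a\le n$, then $X_{\le n}\in\cC_{\ge a}$. If
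$X\in\cC_{\le b}$ and $n<b$, then $X_{\ge n+1}\in\cC_{\le b}$.
\item If $a\le0\le b$, every map from an object of $\cC_{\le b}$ to an object of
$\cC_{\ge a}$ factors through $\cC_{[a,b]}$.
\item For every map $e\to Y$ with $e\in\cC^\hrt$ and $Y\in\cC_{\ge1}$ there is a
conflation $z\to e'\to e$ such that $e'\to Y$ vanishes. Thus $e\to Y$ factors
through $e\to\Sigma z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows by rotating the cofiber sequence. For (2), let $P$ be the fiber
of the given map $X\to Y$ and decompose it as $P_{\le-1}\to P\to P_{\ge0}$. The
map factors through $H=X/P_{\le-1}\in\cC_{\le b}$. Since
$\fib(H\to Y)\simeq P_{\ge0}$, we also have $H\in\cC_{\ge a}$.

For (3), the fiber $P$ of $e\to Y$ is connective. By (1) there is $e'\to P$ with
$e'\in\cC^\hrt$ and $P/e'\in\cC_{\ge1}$. Then $e/e'\in\cC_{\ge1}$, so
$z=\fib(e'\to e)$ lies in the heart.
\end{proof}

By (1), the subcategories $\cC_{>-\infty}$, $\cC_{<\infty}$ and $\cC^b$ are heart
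categories, and objects of $\cC_{[a,b]}$ are iterated extensions of objects
$\Sigma^ie$ with $e\in\cC^\hrt$ and $a\le i\le b$. Moreover $\cC_{<\infty}$ is
metrically dense in $\cC$ for the metric $(\cC_{\ge n})_n$. The bounded theory
that we need is the following.

\begin{theorem}[{Klemenc \cite{Kle}, Saunier \cite{Sau}, Saunier--Winges
\cite[Theorem 1.6]{SW}}]\label{thm:bounded}
Every exact category $\cE$ has a fully faithful exact functor $\cE\to\St(\cE)$ to
a stable category such that $\Fun^\ex(\St(\cE),\cD)\simeq\Fun^\ex(\cE,\cD)$ for
all stable $\cD$. If $\cE$ is weakly idempotent complete, then $\St(\cE)$ has a
bounded heart structure with heart $\cE$. Every bounded heart category $\cC$ is
equivalent in this way to $\St(\cC^\hrt)$.
\end{theorem}

\begin{definition}\label{def:convergent}
A \emph{resolution} in an exact category $\cE$ is a sequence of conflations
$z_{k+1}\to e_k\to z_k$ for $k\ge0$. For $y\in\cE$, the fiber sequences
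$\map(z_k,y)\to\map(e_k,y)\to\map(z_{k+1},y)$ have boundary maps that form a tower
$(\pi_k\map(z_k,y))_k$. We call $\cE$ \emph{left convergent} if $\lim$ and
$\lim^1$ vanish on all these towers, \emph{right convergent} if $\cE^\op$ is left
convergent, and \emph{convergent} if both hold.
\end{definition}

\begin{example}
If the mapping anima of $\cE$ are uniformly truncated, the towers are eventually
zero. If $\cE$ is split exact, their transition maps vanish. In both cases $\cE$
is convergent.

A nonzero stable category, with all cofiber sequences as conflations, is not left
convergent: the resolution $\Omega^{k+1}y\to0\to\Omega^ky$ gives the constant
tower on $\pi_0\map(y,y)$. For the dual reason, the category of finite connective
spectra is not right convergent. It is left convergent by the next lemma, because
its stable envelope is the category of finite spectra and null sequences have
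colimit $0$ in $\Sp$.
\end{example}

\begin{lemma}\label{lem:convergent}
A weakly idempotent complete exact category $\cE$ is left convergent exactly if
every null sequence in $\St(\cE)$ has colimit $0$.
\end{lemma}
\begin{proof}
A resolution gives a null sequence $z_0\to\Sigma z_1\to\Sigma^2z_2\to\cdots$. Up
to signs and finitely many terms, the tower $\pi_j\hom(\Sigma^kz_k,y)$ is
$(\pi_{k+j}\map(z_k,y))_k$. This is the tower of another resolution. For $j\le0$
we discard the first $-j$ conflations. For $j>0$ we prepend $z_0\to z_0\to0$ and
$j-1$ zero conflations. By the Milnor sequence, left convergence is therefore
equivalent to
\begin{equation}\label{eq:res}
\lim_k\hom(\Sigma^kz_k,y)=0\quad\text{for all resolutions and all }y\in\cE.
\end{equation}
This proves one implication.

Conversely, \eqref{eq:res} extends to all $y\in\St(\cE)$. So it suffices to show
that the objects $\colim_k\Sigma^kz_k$ generate $\cN\subseteq\Ind(\St(\cE))$ as a
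localizing subcategory. Let $z_0\in\cE$ and $Z\in\cN$. A map $z_0\to Z$ factors
through a $1$-connective object of $\St(\cE)$, hence through some $\Sigma z_1$ by
Lemma \ref{lem:heart}(3). Repeating this with $z_1\to\Omega Z$, and so on, we
factor it through $\colim_k\Sigma^kz_k$ for a resolution. The shifts of objects of
$\cE$ generate $\Ind(\St(\cE))$, so an object of $\cN$ that is local with respect
to all these colimits is zero. We conclude as in Lemma \ref{lem:balls}(3).
\end{proof}

\begin{remark}
The category $\Ind(\St(\cE))$ is the presentable stable envelope of
Nielsen--Winges \cite{NW}, a category of sheaves on $\cE$. One may think of $L$ as
hypersheafification, and of left convergence as hyperdescent for representables.
We will not use this point of view.
\end{remark}

\begin{proposition}\label{prop:left}
Let $\cC$ be a heart category, and let $(\cC^\uparrow)_{\le0}$ be the closure of
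$\eta(\cC_{\le0})$ under extensions and retracts.
\begin{enumerate}
\item $\cC^\uparrow$ is a left complete heart category. For every left complete
heart category $\cD$ we have
$\Fun^\hrt(\cC^\uparrow,\cD)\simeq\Fun^\hrt(\cC,\cD)$.
\item If $\eta$ is fully faithful and $\cC^\hrt$ is idempotent complete, then
$\eta$ induces an equivalence of exact categories
$\cC^\hrt\simeq(\cC^\uparrow)^\hrt$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $X\in\cC^\uparrow$, choose $\eta c\to X$ with $1$-connective cofiber and a
decomposition of $c$. Then $\eta c_{\le0}\to X$ has $1$-connective cofiber too. So
we have a heart structure, and the rest of (1) follows from Theorem
\ref{thm:completion}(3).

In (2) we have $\cC\subseteq\cC^\uparrow\subseteq\Ind(\cC)$. The retract closure
of $\cC_{\le0}$ is closed under extensions, so it equals $(\cC^\uparrow)_{\le0}$.
Let $X$ be in the heart of $\cC^\uparrow$, and choose a retraction $c\to X$ with
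$c\in\cC_{\le0}$. Since $X\in\oB_0$, this map factors through some
$b\in\cC_{\ge0}$. By Lemma \ref{lem:heart}(2), the map $c\to b$ factors through
some $h\in\cC^\hrt$. Hence $X$ is a retract of $h$ and lies in $\cC^\hrt$. The
conflations agree because $\eta$ is exact and fully faithful.
\end{proof}

Dually there is a right completion $\cC^\downarrow=((\cC^\op)^\uparrow)^\op$.

\section{Reconstruction from the heart}\label{sec:main}

We can now classify complete heart structures. For an idempotent complete exact
category $\cE$, put
\[
\cK^-(\cE)=\St(\cE)^\uparrow\qquad\text{and}\qquad
\cK(\cE)=\cK^-(\cE)^\downarrow.
\]

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item Let $\cC$ and $\cD$ be heart categories. Suppose that $\cD$ is complete, or
that $\cD$ is left complete and $\cC$ is bounded below. Then restriction is an
equivalence
\[
\Fun^\hrt(\cC,\cD)\xrightarrow{\ \simeq\ }\Fun^\ex(\cC^\hrt,\cD^\hrt).
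\]
\item Taking hearts is an equivalence from left complete, bounded below heart
categories to idempotent complete, left convergent exact categories. Its inverse
is $\cK^-$.
\item Taking hearts is an equivalence from complete heart categories to idempotent
complete, convergent exact categories. Its inverse is $\cK$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Since $\cC_{<\infty}$ is metrically dense in $\cC$, parts (3) and (4) of
Theorem \ref{thm:completion} show that connectivity preserving exact functors
$\cC_{<\infty}\to\cD$ extend uniquely to $\cC$. All coconnective objects lie in
$\cC_{<\infty}$, so
\[
\Fun^\hrt(\cC,\cD)\simeq\Fun^\hrt(\cC_{<\infty},\cD).
\]
If $\cC$ is bounded below, then $\cC_{<\infty}=\cC^b$. Otherwise $\cD$ is right
complete, and the dual argument gives
$\Fun^\hrt(\cC_{<\infty},\cD)\simeq\Fun^\hrt(\cC^b,\cD)$. An exact functor
$\cC^b\to\cD$ is heart exact exactly if it preserves hearts, by Lemma
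\ref{lem:heart}(1). So Theorem \ref{thm:bounded} finishes the proof.

In (2) and (3), full faithfulness follows from (1), and it remains to determine
the essential images.

(2) Let $\cD$ be left complete. Its heart is closed under retracts in the
idempotent complete category $\cD_{\ge0}$, so it is idempotent complete. Null
sequences in $\St(\cD^\hrt)=\cD^b$ have colimit $0$ in $\cD$, and hence in
$\cD^b$. By Lemma \ref{lem:convergent}, the heart is left convergent.

Conversely, let $\cE$ be idempotent complete and left convergent. Then
$\St(\cE)\to\cK^-(\cE)$ is fully faithful by Lemma \ref{lem:convergent} and
Theorem \ref{thm:completion}(2). By Proposition \ref{prop:left}, the target is a
left complete, bounded below heart category with heart $\cE$.

(3) The conditions are necessary by the argument just given and its dual. Let
$\cE$ be idempotent complete and convergent, and write $\cP=\cK^-(\cE)$, so that
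$\cP^b=\St(\cE)$.

We first show that $\cP\to\cP^\downarrow=\cK(\cE)$ is fully faithful. By the dual
of Theorem \ref{thm:completion}(2), we must check that $\lim_k\hom(X,Y_k)=0$ for
every $X\in\cP$ and every tower $Y_\bullet$ whose terms become arbitrarily
coconnective. Since $\cP$ is bounded below, almost all $Y_k$ lie in $\St(\cE)$.
Write $X=\colim_jc_j$ with $c_j\in\St(\cE)$. Then
\[
\lim_k\hom(X,Y_k)=\lim_j\lim_k\hom(c_j,Y_k)=0
\]
by right convergence and the dual of Lemma \ref{lem:convergent}.

By the dual of Proposition \ref{prop:left}, the category $\cK(\cE)$ is right
complete with heart $\cE$. Its connective part is the closure of $\cP_{\ge0}$
under extensions and retracts. This is $\cP_{\ge0}$ itself, since the latter is
idempotent complete. In particular $\bigcap_n\cK(\cE)_{\ge n}=0$.

It remains to construct colimits of Cauchy sequences. Every object of $\cK(\cE)$
is the limit of a tower in $\cP$, so the inclusion $\cP\subseteq\cK(\cE)$
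preserves all colimits that exist. Let $X_\bullet$ be a Cauchy sequence in
$\cK(\cE)$. After discarding finitely many terms, $X_\bullet/X_0$ is a Cauchy
sequence in $\cP_{\ge0}$. It has a connective colimit $Q$ in $\cP$, and hence in
$\cK(\cE)$. The fiber of the induced map $Q\to\Sigma X_0$ is a colimit of
$X_\bullet$, and it is connective if $X_0$ is. So $\cK(\cE)$ is left complete.
\end{proof}

By uniqueness, $(\St(\cE)^\downarrow)^\uparrow\simeq\cK(\cE)$ for convergent
$\cE$, and for split exact $\cE$ we obtain the category $\cK(\cE)$ of
\cite[Definition 5.3]{NP}. Example \ref{ex:weak} gives the following.

\begin{corollary}
If $\cC$ is a left complete weakly $\ell$-weighted category, then
$\cC_{>-\infty}\simeq\cK^-(\cC_{[0,\ell]})$, where for $\ell=\infty$ we read
$\cC_{\ge0}\cap\cC_{<\infty}$ for $\cC_{[0,\ell]}$. If $\ell<\infty$ and $\cC$ is
also right complete, then $\cC\simeq\cK(\cC_{[0,\ell]})$.
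\end{corollary}

For a general heart category the two completions interfere.

\begin{example}\label{ex:noncommute}
Let $k$ be a field and $\cC=\prod_{j\in\N}\cD(k)$. Define
\[
\cC_{\le0}=\{X\mid X_j\in\cD(k)_{\le0}\text{ for all }j\},\qquad
\cC_{\ge0}=\{X\mid X_j\in\cD(k)_{\ge-j}\text{ for almost all }j\}.
\]
Naive truncations give decompositions, and $\cC$ is right complete because
$\cD(k)$ is. The object $P=(\Sigma^{-j}k)_j$ is not $1$-connective, so
$\eta P\ne0$ in $\cC^\uparrow$. An object with finitely many nonzero components
lies in every $\cC_{\ge n}$ and is annihilated by $\eta$. Deleting the first $m$
components of $P$ thus shows that $\eta P\in(\cC^\uparrow)_{\le-m}$ for all $m$.
Hence $(\cC^\downarrow)^\uparrow=\cC^\uparrow$ is not right complete, and it
differs from $(\cC^\uparrow)^\downarrow$.
\end{example}

\begin{corollary}\label{cor:reflection}
The inclusion of complete heart categories into all heart categories has a left
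adjoint $\cC\mapsto\cC^\updownarrow$, which depends only on $\cC^\hrt$. On
idempotent complete convergent exact categories, $\cK$ is right adjoint to
$\cC\mapsto(\cC^\updownarrow)^\hrt$.
\end{corollary}
\begin{proof}
Put $\cC_0=\cC$ and $\cC_{\alpha+1}=(\cC_\alpha^\uparrow)^\downarrow$. At limit
ordinals take the colimit, declaring the images of (co)connective objects to be
(co)connective. Let $\cC^\updownarrow=\cC_{\omega_1}$. By Proposition
\ref{prop:left}(1) and its dual,
$\Fun^\hrt(\cC^\updownarrow,\cD)\simeq\Fun^\hrt(\cC,\cD)$ for complete $\cD$.

Now $\cC^\updownarrow$ is the $\omega_1$-filtered colimit of the left complete
categories $\cC_\alpha^\uparrow$. An object of
$\bigcap_n(\cC^\updownarrow)_{\ge n}$ lies in this intersection at some countable
stage, so it vanishes. Likewise a (connective) Cauchy sequence comes from a
(connective) Cauchy sequence in some $\cC_\alpha^\uparrow$. Its colimit there is
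preserved at all later stages by Lemma \ref{lem:cones}. It remains a colimit in
$\cC^\updownarrow$, because $\omega_1$-filtered colimits of spectra commute with
countable limits. So $\cC^\updownarrow$ is left complete, and dually it is right
complete. The other claims follow from parts (1) and (3) of Theorem
\ref{thm:main}.
\end{proof}

\section{Derived categories}\label{sec:derived}

Let $\cE$ be idempotent complete and convergent, and let $\cE^\spl$ be the same
additive category with the split exact structure. Then $\cK(\cE^\spl)$ is the
complete weight category with heart $\cE^\spl$ \cite[Theorem 5.4]{NP}. By Theorem
\ref{thm:main}, the identity extends to a heart exact functor
\[
F\colon\cK(\cE^\spl)\to\cK(\cE).
\]
In the bounded case, $\St(\cE)$ is a Verdier quotient of $\St(\cE^\spl)$ by
construction \cite{Kle}. We show that this survives completion.

\begin{theorem}\label{thm:verdier}
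The functor $F$ induces an equivalence $\cK(\cE^\spl)/\ker F\simeq\cK(\cE)$. Every
connective object of $\cK(\cE)$ is the image of a connective object, and dually.
\end{theorem}

To shorten notation, put $\cK=\cK(\cE^\spl)$ and $\cD=\cK(\cE)$. The situation is
self-dual, and by Lemma \ref{lem:cones} the functor $F$ preserves colimits of
Cauchy sequences and the dual limits. The proof of the theorem rests on two
lifting lemmas.

\begin{lemma}\label{lem:local}
Let $Y\in\cK$ and $e\in\cE$. For every map $e\to FY$ there is a deflation
$e'\to e$ such that $e'\to FY$ is the image of a map $e'\to Y$.
\end{lemma}
\begin{proof}
Decompose $Y$. By Lemma \ref{lem:heart}(3), there is a deflation $e'\to e$ such
that $e'\to FY$ lifts to $FY_{\le0}$. So it suffices to show that for
$V\in\cK_{\le0}$ the cofiber of
\[
\hom_\cK(e',V)\to\hom_\cD(e',FV)
\]
has homotopy groups only in negative degrees. For $V\in\cE$ this holds because the
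source is connective by orthogonality, so that the map is the connective cover.
The condition is closed under loops and extensions, so it holds for bounded
$V\in\cK_{\le0}$. By the duals of Theorem \ref{thm:completion}(1) and (4), a
general $V\in\cK_{\le0}$ is the limit of a Cauchy tower of such objects. The
functor $F$ preserves this limit, and the condition passes to it.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $Y\in\cK$ and $D\in\cD_{\ge a}$. For every map $D\to FY$ there are
$W\in\cK_{\ge a}$, a map $W\to Y$, and an equivalence $FW\simeq D$ over $FY$.
\end{lemma}
\begin{proof}
We construct a sequence $(W_n)_{n\ge a}$ over $Y$ and compatible maps $FW_n\to D$
over $FY$ with $Q_n\coloneqq D/FW_n\in\cD_{\ge n}$. Start with $W_a=0$. Given
$W_n$, there is an induced map $Q_n\to F(Y/W_n)$, and
\[
D\simeq FY\times_{F(Y/W_n)}Q_n.
\]
By Lemma \ref{lem:heart}(1), there is a map $\Sigma^ne\to Q_n$ with $e\in\cE$ and
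cofiber in $\cD_{\ge n+1}$. Precomposing with a deflation preserves this property.
So by Lemma \ref{lem:local} we may assume that $\Sigma^ne\to F(Y/W_n)$ is the image
of a map $\Sigma^ne\to Y/W_n$. Put
\[
W_{n+1}=Y\times_{Y/W_n}\Sigma^ne.
\]
Then $W_{n+1}/W_n\simeq\Sigma^ne$, and the induced map $FW_{n+1}\to D$ has cofiber
$Q_n/\Sigma^ne\in\cD_{\ge n+1}$. The sequence $W_\bullet$ is Cauchy. Its colimit
$W$ lies in $\cK_{\ge a}$, and $FW\simeq D$ by Lemma \ref{lem:cones}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:verdier}]
The last assertion is Lemma \ref{lem:lift} for $Y=0$, together with its dual. Let
$\cQ=\cK/\ker F$. The induced functor $\cQ\to\cD$ is conservative, and we study the
maps
\[
\phi_{X,Y}\colon\pi_0\hom_\cQ(X,Y)\to\pi_0\hom_\cD(FX,FY).
\]
We use an argument of Rickard \cite{Ric}: \emph{if for a fixed $X$ all $\phi_{X,Y}$
are surjective, then they are all injective.} Indeed, suppose that $g\colon X\to Y$
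has $Fg=0$. Then the identity of $FX$ lifts to $F(\fib g)$, and the lift comes from
a map $X\to\fib g$. The composite $X\to\fib g\to X$ is invertible by
conservativity, so $g=0$.

Let $X$ be bounded below and $f\colon FX\to FY$ a map. Applying Lemma
\ref{lem:lift} to $(1,f)\colon FX\to F(X\oplus Y)$ gives a roof
$X\leftarrow W\to Y$ that maps to $f$. Hence $\phi_{X,Y}$ is bijective whenever $X$
is bounded below. Dually, it is bijective whenever $Y$ is bounded above.

Next let $X$ be bounded above and $Y$ bounded below. By Lemma \ref{lem:heart}(2), a
map $FX\to FY$ factors through a bounded object $H$. We can write
$H\simeq FW\simeq FW'$ with $W$ bounded below and $W'$ bounded above. By the
previous paragraph, the maps $FX\to FW'$, $FW\to FW'$ and $FW\to FY$ all come from
$\cQ$, and the second is invertible there. So $\phi_{X,Y}$ is surjective in this
case.

Now let $X$ be arbitrary and $Y$ bounded below. Decomposing $X$ and applying the
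four lemma shows that $\phi_{X,Y}$ is surjective. Decomposing $Y$ and applying the
four lemma again gives surjectivity for all $X$ and $Y$. By Rickard's argument,
$\cQ\to\cD$ is fully faithful. Its image contains all connective and all
coconnective objects and is a stable subcategory, so it is everything.
\end{proof}

Let $\cE$ now be an ordinary exact category. A complex $X$ in $\cE$ is
\emph{acyclic} if there are conflations $z_n\to X_n\to z_{n-1}$ such that the
differentials are the composites $X_n\to z_{n-1}\to X_{n-1}$. Following Neeman
\cite{Nee90}, the derived category $\cD(\cE)$ is the Verdier quotient of the dg
nerve $\Ch_\infty(\cE)$ of unbounded complexes by the acyclic ones.

\begin{corollary}\label{cor:derived}
Let $\cE$ be an idempotent complete ordinary exact category.
\begin{enumerate}
\item $\cD(\cE)\simeq\cK(\cE)$. The (co)connective objects are those represented by
complexes in nonnegative (nonpositive) degrees. In particular $\cD(\cE)$ is
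complete, and for every complete heart category $\cD$,
\[
\Fun^\hrt(\cD(\cE),\cD)\simeq\Fun^\ex(\cE,\cD^\hrt).
\]
\item The bounded below part $\cD^-(\cE)$ is the left completion of $\St(\cE)$. For
every left complete connectivity structure $\cD$, connectivity preserving exact
functors $\cD^-(\cE)\to\cD$ are equivalent to exact functors $\cE\to\cD$ with values
in $\cD_{\ge0}$.
\end{enumerate}
\end{corollary}
\begin{proof}
By \cite[Theorem 5.5]{NP}, $\cK(\cE^\spl)$ is $\Ch_\infty(\cE)$, with decompositions
given by the naive truncations $\sigma_{\le n}X\to X\to\sigma_{\ge n+1}X$. For (1) it
remains to show that $FX=0$ exactly if $X$ is acyclic.

If $FX=0$, then
\[
z_n\coloneqq\Omega^nF\sigma_{\le n}X\simeq\Omega^{n+1}F\sigma_{\ge n+1}X
\]
is both coconnective and connective, so it lies in $\cE$. The cofiber sequences
$\sigma_{\le n-1}X\to\sigma_{\le n}X\to\Sigma^nX_n$ give conflations
$z_n\to X_n\to z_{n-1}$. The composites $X_n\to z_{n-1}\to X_{n-1}$ are the
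differentials up to sign. So $X$ is acyclic.

Conversely, let $X$ be acyclic. If $X$ is bounded, then $FX=0$ by induction on its
length, because $F$ sends conflations to cofiber sequences. If $X$ is bounded below,
this gives $F\sigma_{\le n}X\simeq\Sigma^nz_n$. So $FX$ is $n$-connective for every
$n$ and vanishes. The bounded above case is dual. In general, $X$ is the cofiber of
the composite $\Omega\sigma_{\ge1}X\to z_0\to\sigma_{\le0}X$. The cofibers of these
two maps are acyclic complexes bounded on one side, so $FX=0$.

Part (2) follows from (1) and Theorems \ref{thm:main}(2), \ref{thm:completion}(3)
and \ref{thm:bounded}.
\end{proof}

\section{Adjacent weak $t$-structures}\label{sec:mixed}

We conclude with the mixed completion. For a connectivity structure put
$\cC_{t\le-n}=(\cC_{\ge1-n})^\perp$. These subcategories form a metric. In our
terminology, $(\cC,\cC_{\ge0})$ is a \emph{weak $t$-structure} in the sense of
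\cite[Definition 7.1, Remark 7.5]{NP} if $\cC_{>-\infty}$ is metrically dense for it.
It is \emph{right complete} if $\cC$ is complete for this metric.

\begin{definition}
Let $\cE$ be idempotent complete and left convergent, and put $\cP=\cK^-(\cE)$. We
let $\hK(\cE)$ be the completion of $\cP$ for the metric $(\cP_{t\le-n})_{n\ge0}$.
Its connective objects are by definition those coming from $\cP_{\ge0}$.
\end{definition}

\begin{theorem}\label{thm:mixed}
Let $(\cC,\cC_{\ge0})$ be a connectivity structure and $\cE\subseteq\cC_{\ge0}$ an
extension closed full subcategory. The following are equivalent.
\begin{enumerate}
\item $\cE$ is idempotent complete and left convergent, and there is an equivalence
$\cC\simeq\hK(\cE)$ under $\cE$ that identifies the connective objects.
\item $(\cC,\cC_{\ge0})$ is a right complete weak $t$-structure, and $\cC_{>-\infty}$
has a left complete heart structure with connectives $\cC_{\ge0}$ and heart $\cE$.
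\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2). By Theorem \ref{thm:main}(2), $\cE$ has the stated properties and
$\cC_{>-\infty}\simeq\cP$. This subcategory is metrically dense in the complete
category $\cC$, and the induced metric is $(\cP_{t\le-n})_n$. So
$\cC\simeq\hK(\cE)$ by Theorem \ref{thm:completion}(2) and (4).

For the converse we verify (2) for $\hK(\cE)$. In $\Ind(\cP)$ we have
$\oB_n\subseteq(\cP_{\ge1-n})^\perp$. Since $\cP$ is bounded below, this gives
$\cN=0$. So $\cP\subseteq\hK(\cE)$ is a full, metrically dense subcategory, and it is
the bounded below part. Its connective part is closed under retracts by Remark
\ref{rem:retracts}.

It remains to see that the balls of $\hK(\cE)$ are the full orthogonals
$(\cP_{\ge1-n})^\perp$. Let $X$ lie in this orthogonal, and choose $c\to X$ with
$c\in\cP$ and $X/c\in\oB_{n+1}$. Then $c$ is an extension of $X$ by $\Omega(X/c)$, so
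$c\in\cP_{t\le-n}$. Hence $X\in\oB_n$.
\end{proof}

\begin{example}
Let $\cA$ be a Grothendieck abelian category. The $t$-structure on $\cD(\cA)$ is right
complete \cite[Proposition 1.3.5.21]{HA}. The bounded below part is left complete with
heart $\cA$ by Corollary \ref{cor:derived}. Therefore
\[
\hK(\cA)\simeq\cD(\cA)\simeq\cK(\cA),
\]
with no assumption on projectives or on products in $\cA$.
\end{example}

\end{document}
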